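\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}
\def\ii{{\mathrm i}}
\def\dd{\,{\mathrm d}}
\def\cal{\mathcal}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[The error term for a biprojective threefold]{The error term in the Manin--Peyre formula for a biprojective cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the threefold $x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0$ in $\mathbb P^2\times\mathbb P^2$, the error term in the Manin--Peyre formula is shown to be $O(B^{5/6+\eps})$, and $O(B^{4/5+\eps})$ in mean square.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
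Let $V\subset\mathbb P^2\times\mathbb P^2$ be given by
\[ x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0. \]
A rational point with primitive integral coordinates $\mathbf x,\mathbf y$ has anticanonical height $H=\max_{i,j}|x_i|^2|y_j|$. Write $N(B)$ for the number of points with $H\le B$ on the open set $V^\circ$ where no coordinate vanishes. Blomer and Br\"udern \cite{BB1} found the order of magnitude of $N(B)$. Blomer, Br\"udern and Salberger \cite{BBS} then proved that
\begin{equation}\label{bbs}
N(B)=cB(\log B)^4+O\big(B(\log B)^{4-1/480}\big),
\end{equation}
and that their constant
\[ c=\frac{\pi^2-3+24\log2}{144}\prod_p\Big(1-\frac1p\Big)^5\Big(1+\frac5p+\frac5{p^2}+\frac1{p^3}\Big) \]
is the one predicted by Peyre. They also outlined a route to a power saving. An error term $O(B^{1-\xi})$ was obtained by Bettin and Destagnol \cite{BD}, who built on work of Bettin \cite{Be}. This appears to be the best result so far. Their exponent $\xi>0$ is not specified; for a companion surface the same method allows any $\xi<0.00228$.

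\begin{thm}\label{thm1}
There is a polynomial $P$ of degree four, with leading coefficient $c$, such that
\[ N(B)=BP(\log B)+O(B^{5/6+\eps}). \]
\end{thm}

On average over $B$ the error is smaller.

\begin{thm}\label{thm2}
Put $E(B)=N(B)-BP(\log B)$. Then
\[ \Big(\frac1B\int_B^{2B}|E(Y)|^2\dd Y\Big)^{1/2}\ll B^{4/5+\eps}. \]
In particular, the height zeta function of $V^\circ$ extends holomorphically to $\Re s>4/5$, apart from a pole of order five at $s=1$.
\end{thm}

We do not determine the true order of $E(B)$, but the saving in Theorem \ref{thm1} is at least half of the best possible one. Indeed, for an odd prime $p$, the points $\mathbf x=(-2p,z,z')$, $\mathbf y=(p,z,z')$ with $1\le z,z'<p$ and $z$ odd all have height $4p^3$. Hence $E(B)=\Omega(B^{2/3})$. Our two exponents have a heuristic explanation. A formal residue computation exhibits the factor $\zeta(3s-2)/\zeta(5s-3)$ in one term of the height zeta function. The numerator meets its critical line at $\Re s=5/6$, and the denominator enters its critical strip at $\Re s=4/5$.

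\subsection{The methods}
As in \cite{BBS,BD}, we count on the universal torsor, whose equation is
\begin{equation}\label{tor}
a_1d_1+a_2d_2+a_3d_3=0.
\end{equation}
There are three further variables $z_1,z_2,z_3$. The main terms from different boxes are usually assembled by contour integration or by the hyperbola method of \cite{BB2}. We remove them by differencing instead. Let $\Delta_\gamma n(x)=n(x+\gamma)-n(x)$. We treat two cases side by side:
\[ \delta=1/6\ \text{ and }\ \|\cdot\|_*=\|\cdot\|_{L^\infty},\qquad\text{or}\qquad \delta=1/5\ \text{ and }\ \|\cdot\|_*=\|\cdot\|_{L^2}. \]
The norm is taken in the variable $x=\log Y$ over an interval $|x-\log B|\le C$, where $C$ is fixed but arbitrary.

\begin{prop}\label{main}
Let $n(x)=e^{-x}N(e^x)$. There is an $R\in\NN$ such that, in both cases, $\|\Delta_\gamma^Rn\|_*\ll B^{-\delta+\eps}$ uniformly for $0\le\gamma\le1$.
\end{prop}

A shift in $x$ can be absorbed by rescaling the torsor variables, and there are many ways of doing so. Using all of them at once, we annihilate every term in which enough sums have been replaced by integrals. This happens within each box, so the method of counting may vary freely from box to box.

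Usually we view \eqref{tor} as a congruence and apply the fourth moment of Dirichlet $L$-functions in its large sieve form. The link between such congruences and fourth moments is classical; see \cite{ACZ}, for example. This treatment is insufficient near the part of the boundary where $H=|a_1^2d_2d_3z_1^3|$. There we also exploit curvature, as in Hlawka's method \cite{Hl} for lattice points in convex bodies, and take the better of the resulting bounds. The formula \eqref{bbs} is used only to identify the leading term of $P$.

\medskip
\emph{Notation.} Throughout, $B$ is large and $\eps>0$ is small. We write $A\lesssim A'$ for $A\ll B^{O(\eps)}A'$, and call a quantity \emph{negligible} if it is $O(B^{-C})$ for as large a constant $C$ as we need. We put $\jp t=1+|t|$, $t^+=\max(t,0)$, $e(t)=\exp(2\pi\ii t)$ and $\ZZ_0=\ZZ\setminus\{0\}$. Greatest common divisors are written $(a;b)$, and $\delta_0$ is the Dirac measure at $0$. When $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$. A \emph{weight} is a smooth function supported in a fixed compact subset of $\RR\setminus\{0\}$, each of whose derivatives is $O(1)$.

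\section{Auxiliary tools}

\subsection{Finite differences}

\begin{lem}\label{diff}
Let $\|\cdot\|_x$ be the $L^\infty$-norm or the $L^2$-norm on $[x,x+1]$. Let $n$ be measurable and locally bounded, and let $\delta'>0$. Suppose that $\|\Delta_\gamma^Rn\|_x\ll e^{-\delta'x}$ for large $x$ and $\gamma\in\{1,2^{-1/2}\}$. Then $\|n-P\|_x\ll e^{-\delta'x}$ for some polynomial $P$.
\end{lem}

\begin{proof}
The function
\[ g(x)=(-1)^R\sum_{j\ge0}\binom{j+R-1}{j}\Delta_1^Rn(x+j) \]
satisfies $\|g\|_x\ll e^{-\delta'x}$ and $\Delta_1^Rg=\Delta_1^Rn$. Thus $n-g=\sum_{j<R}x^jn_j(x)$ with functions $n_j$ of period $1$. For $\gamma=2^{-1/2}$, the function $\Delta_\gamma^R(n-g)$ has the same shape and decays, so it vanishes. If $j$ were the largest index for which $n_j$ is not constant almost everywhere, we would get $\Delta_\gamma^Rn_j=0$. Since $\gamma$ is irrational, the Fourier expansion of $n_j$ shows that this is impossible.
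\end{proof}

\subsection{Character sums}
Let $\chi$ be a primitive character, possibly of conductor $1$. For a weight $w$ and $Z\gg1$ put
\begin{align*}
\cal R(\chi,Z,t)&=\sum_{n\ge1}\chi(n)w(n/Z)n^{-\ii t}-1_{\chi=1}\int_0^\infty w(y/Z)y^{-\ii t}\dd y,\\
\cal L(\chi,t)&=\int_\RR|L(\tfrac12+\ii t+\ii\tau,\chi)|\jp\tau^{-10}\dd\tau.
\end{align*}
We omit $\chi$ when $\chi=1$. Mellin inversion on the lines $\Re s=1/2$ and $\Re s=0$, together with the trivial estimate, gives
\begin{equation}\label{R1}
\cal R(\chi,Z,t)\ll Z^{1/2}\cal L(\chi,t),\qquad \cal R(Z,t)\ll\min(Z,\jp t^{1/2+\eps}).
\end{equation}
A geometric mean of these three bounds shows that
\begin{equation}\label{R2}
\cal R(Z,t)\ll Z^{1-\theta}\cal L(t)^\lambda\jp t^{\frac12(\theta-\lambda/2)+\eps}\qquad(0\le\lambda\le\min(2\theta,2-2\theta)).
\end{equation}

\begin{lem}\label{fourth}
Let $r\in\NN$ and $Q,V\ge1$, with $Q,V,|t_0|\le B^{O(1)}$. Then
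\[ \sum_{\substack{f\le Q\\ r\mid f}}\ \sum_{\substack{\chi\bmod f\\ \text{primitive}}}\int_{t_0-V}^{t_0+V}\cal L(\chi,t)^4\dd t\lesssim\frac{Q^2V}{r}+Q(|t_0|+V). \]
\end{lem}

\begin{proof}
Distinct fractions whose denominators are multiples of $r$ not exceeding $Q$ differ by at least $r/Q^2$. The usual deduction of the multiplicative large sieve from the additive one \cite[Chapter 7]{IK} therefore applies to this family with $Q^2/r$ in place of $Q^2$. By Gallagher's lemma \cite{Ga},
\[ \sum_f\sum_\chi\int_{t_0-V}^{t_0+V}\Big|\sum_{n\le N}c_n\chi(n)n^{-\ii t}\Big|^2\dd t\ll\Big(\frac{Q^2V}r+N\Big)\sum_{n\le N}|c_n|^2. \]
Apply this to the approximate functional equation for $L(s,\chi)^2$ \cite[Theorem 5.3]{IK}, whose length is $\lesssim Q(|t_0|+V)$. This gives the asserted bound for $|L(\frac12+\ii t,\chi)|^4$, and H\"older's inequality transfers it to $\cal L$.
\end{proof}

\subsection{Oscillatory integrals and lattice points}
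We use stationary phase in the following standard form \cite[Section 7.7]{Ho}. Let $w$ be supported in a fixed ball of $\RR^d$, and let $\Psi$ be real. Suppose that all derivatives of $w$ and $\Psi$ are $O(1)$ near the support of $w$, and that $|\det\Psi''|\gg1$ there. Then
\begin{equation}\label{stat}
\int w(\mathbf v)\exp\big(\ii S\Psi(\mathbf v)+\ii\,\mathbf y\cdot\mathbf v\big)\dd\mathbf v\ll S^{-d/2}
\end{equation}
uniformly in $S\ge1$ and $\mathbf y$. The integral is $O_C(|\mathbf y|^{-C})$ once $|\mathbf y|/S$ is large.

Next, let $\mathbf e\in\NN^3$ be primitive. By \cite[Lemma 3]{HB}, the equation $\mathbf e\cdot\mathbf n=0$ has $O(1+Y_iY_j/e_k)$ primitive solutions with $|n_1|\le Y_1$, $|n_2|\le Y_2$, $|n_3|\le Y_3$. Summing over common divisors, we find that the number of all such solutions in $\ZZ_0^3$ is
\begin{equation}\label{lat}
\ll\min_kY_k+Y_1Y_2Y_3/\max_k(e_kY_k).
\end{equation}
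Finally, one checks on prime powers that
\begin{equation}\label{split}
1_{h\mid ad}=\sum_{e_1e_2e_3=h}\mu(e_2)\,1_{e_1e_2\mid a}\,1_{e_2e_3\mid d}.
\end{equation}

\section{The elementary part of the argument}

\subsection{The universal torsor}
Write $\mathbf u=(\mathbf a,\mathbf d,\mathbf z)=(u_\nu)$, where $\nu$ runs through the nine symbols $a_k,d_k,z_k$. Put
\[ x_k=a_kz_k,\qquad y_k=d_id_jz_k,\qquad H(\mathbf u)=\max_k|x_k|^2\max_k|y_k|. \]
By \cite[Section 2]{BB1} (see also \cite[Lemma 4.1]{BBS}), $32N(B)$ is the number of $\mathbf u\in\ZZ_0^9$ that satisfy \eqref{tor}, $H(\mathbf u)\le B$ and
\[ (a_1z_1;a_2z_2;a_3z_3)=(d_i;d_j)=(z_i;z_j)=(d_k;z_k)=1. \]
In the presence of \eqref{tor}, these coprimality conditions say that no prime divides all members of one of the eleven sets
\begin{equation}\label{sets}
\{z_i,z_j\},\quad\{d_k,z_k\},\quad\{d_i,d_j,a_k\},\quad\{d_1,d_2,d_3\},\quad\{a_1,a_2,a_3\}.
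\end{equation}
To see this, note that a prime dividing $d_i$ and $d_j$, or $a_i$ and $a_j$, divides $a_kd_k$. M\"obius inversion now gives
\begin{equation}\label{moeb}
32N(Y)=\sum_{\mathbf m\in\NN^9}\mu^*(\mathbf m)N_{\mathbf m}(Y).
\end{equation}
Here $N_{\mathbf m}(Y)$ counts the solutions $\mathbf u\in\ZZ_0^9$ of \eqref{tor} with $H(\mathbf u)\le Y$ and $m_\nu\mid u_\nu$ for all $\nu$. Let $m$ be the least common multiple of the $m_\nu$. For the vectors $\mathbf m$ that occur, $m$ is squarefree, $m\le Y^9$, and each $p\mid m$ divides $m_\nu$ for all $\nu$ in one of the sets \eqref{sets}. The sum of $|\mu^*(\mathbf m)|$ over the vectors with a given $m$ is $O(m^\eps)$. We fix such an $\mathbf m$ until Section \ref{end}.

\subsection{Upper bounds}
For $\mathbf X\in(0,\infty)^9$ put $M_k=X_{a_k}X_{d_k}$ and $M=\max M_k$. We call $\mathbf X$ a \emph{box} if $X_\nu\gg m_\nu$ for all $\nu$, $H(\mathbf X)\ll B$, and at least two of the $M_k$ are $\gg M$. Its reduced lengths are
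\[ A_k=X_{a_k}/m_{a_k},\qquad D_k=X_{d_k}/m_{d_k},\qquad Z_k=X_{z_k}/m_{z_k}. \]
They are all $\gg1$. We also put $N_k=A_kD_k$, $r_k=m_{a_k}m_{d_k}$ and
\begin{align*}
\Xi&=\min_k\,(N_iN_j)^{1/2}\min(A_k,D_k),\\
\Pi&=A_1^{1/4}D_1^{3/4}(A_2A_3)^{5/8}(D_2D_3)^{3/8}Z_1^{1/4}Z_2Z_3.
\end{align*}

\begin{lem}\label{mono}
For $Y\ll B$ one has $N_{\mathbf m}(Y)\lesssim Bm^{-5/3}$. Moreover, every box satisfies
\begin{gather}
\Xi Z_1^{1/4}Z_2Z_3\le\Pi\ll B^{3/4}/m,\label{m1}\\
\Xi(Z_iZ_j)^{1/2}Z_k\ll B^{3/4}/m,\qquad(N_1N_2Z_iZ_j)^{1/2}Z_k\ll(B/m)^{2/3}.\label{m2}
\end{gather}
\end{lem}

\begin{proof}
Let $\alpha_k,\beta_k\ge0$ with $\sum\alpha_k=2\sigma$ and $\sum\beta_k=\sigma$. The height condition and \eqref{sets} show that
\begin{equation}\label{m0}
\prod_kA_k^{\alpha_k}D_k^{\sigma-\beta_k}Z_k^{\alpha_k+\beta_k}\ll B^\sigma m^{-\min_k(2\sigma,\ \sigma+\alpha_k,\ 3\sigma-\alpha_k-\beta_k)}.
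\end{equation}
By the divisor bound, there are $\lesssim N_iN_jZ_1Z_2Z_3$ solutions with $|u_\nu|\asymp X_\nu$. The geometric mean of these three bounds is the case $\alpha_k=2/3$, $\beta_k=1/3$ of \eqref{m0}, and the first claim follows.

For \eqref{m1}, bound $\Xi$ by the geometric mean of $(N_2N_3)^{1/2}D_1$, $(N_1N_3)^{1/2}A_2$ and $(N_1N_2)^{1/2}A_3$ with exponents $\frac12,\frac14,\frac14$. Then take $\alpha=(\frac14,\frac58,\frac58)$ and $\beta=(0,\frac38,\frac38)$. The first bound in \eqref{m2} follows from the geometric mean of two permuted versions of \eqref{m1}. For the second, take $\alpha=(\frac12,\frac12,\frac13)$, $\beta=(0,0,\frac23)$ if $k=3$, and $\alpha=(\frac56,\frac12,0)$, $\beta=(\frac16,0,\frac12)$ if $k=1$. The case $k=2$ is symmetric.
\end{proof}

\subsection{Scalings}
A \emph{scaling} is a vector $\rho\in\RR^9$ for which $\rho_{a_k}+\rho_{d_k}$ and $\rho_{a_k}+\rho_{z_k}$ are both independent of $k$. The substitution $u_\nu\mapsto\lambda^{\rho_\nu}u_\nu$ then multiplies both $H(\mathbf u)$ and the measure $\delta_0(\mathbf a\cdot\mathbf d)\dd\mathbf u$ by $\lambda^{\ell(\rho)}$, where
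\[ \ell(\rho)=\sum_\nu\rho_\nu-\rho_{a_1}-\rho_{d_1}. \]
A set $I$ of symbols is \emph{inessential} if some scaling $\rho^I$ vanishes on $I$ and has $\ell(\rho^I)=1$. Otherwise it is \emph{essential}. We call $I$ \emph{exceptional} if, after a permutation of the indices $1,2,3$, it consists of $d_1,z_1,a_2,a_3$ and exactly one further symbol.

\begin{lem}\label{flow}
Let $I$ be essential. Then there is $\theta\in[0,1]^9$, supported on $I$, such that
\begin{gather}
\sum_k\max(\theta_{a_k},\theta_{d_k})\le1,\quad\theta_{d_k}+\theta_{z_k}\le1,\quad\theta_{z_i}+\theta_{z_j}\le1,\quad\sum_\nu\theta_\nu\le2,\label{f1}\\
M^{-1}\prod_\nu X_\nu^{1-\theta_\nu}\ll B^{1-\delta'}\quad\text{for every box},\label{f2}
\end{gather}
with $\delta'=1/5$ and $\sum_\nu(2\theta_\nu-1)^+\le1$. If $I$ is not exceptional, there is also such a $\theta$ with $\delta'=1/6$ and all $\theta_\nu\le1/2$.
\end{lem}

\begin{proof}
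By linear duality, $\ell(\rho)=\sum c_\nu\rho_\nu$ holds for all scalings, with some $\mathbf c$ supported on $I$. This identity amounts to the five equations
\[ \sum_kc_{a_k}=\sum_kc_{d_k}=2,\qquad c_{d_k}+c_{z_k}-c_{a_k}=1\quad(1\le k\le3). \]
Choose $\mathbf c$ with minimal support. The corresponding columns of the system are then independent, so they extend to a basis. A basis involves every index $k$, and so it splits among the indices as $3+1+1$ or $2+2+1$. Solving the system in each case gives the following list, up to permutation of the indices.
{\small
\[
\begin{array}{ccc|ccc}
(c_{a_k})&(c_{d_k})&(c_{z_k})&(c_{a_k})&(c_{d_k})&(c_{z_k})\\ \hline
(4,-1,-1)&(2,0,0)&(3,0,0)&(2,0,0)&(1,1,0)&(2,0,1)\\
(0,3,-1)&(-2,4,0)&(3,0,0)&(2,0,0)&(2,0,0)&(1,1,1)\\
(0,3,-1)&(2,0,0)&(-1,4,0)&(1,1,0)&(0,2,0)&(2,0,1)\\
(3,0,-1)&(1,1,0)&(3,0,0)&(0,2,0)&(-2,3,1)&(3,0,0)\\
(3,0,-1)&(2,0,0)&(2,1,0)&(0,2,0)&(-1,3,0)&(2,0,1)\\
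(2,1,-1)&(0,2,0)&(3,0,0)&(0,2,0)&(2,0,0)&(-1,3,1)\\
(2,0,0)&(0,1,1)&(3,0,0)&&&
\end{array}
\]}
Put $\theta_\nu=\delta'c_\nu^+$ with $\delta'\le1/5$. The inequalities \eqref{f1} and $\sum(2\theta_\nu-1)^+\le1$ can be read off from the table. The table also shows that there are numbers
\[ \lambda_k\in[\delta'(1-c_{d_k})^+,\ 1-\delta'c_{a_k}^+]\quad\text{with}\quad\lambda_1+\lambda_2+\lambda_3=1. \]
Evaluate $x_k,y_k$ at $\mathbf X$. Since $M^{-1}\prod X_\nu\le x_ix_jy_k$ and $X_\nu\gg1$, the left-hand side of \eqref{f2} is
\[ \ll\prod_k(x_ix_jy_k)^{\lambda_k}\prod_\nu X_\nu^{-\delta'c_\nu}=\prod_kx_k^{1-\lambda_k-\delta'c_{a_k}}y_k^{\lambda_k-\delta'(1-c_{d_k})}\ll B^{1-\delta'}. \]
This proves the first claim. It also proves the second if all $c_\nu\le3$. In the three remaining cases the support of $\mathbf c$ is $\{d_1,z_1,a_2,a_3,\nu\}$, and $c_\nu=4$ is the only entry exceeding $3$. Up to interchanging the indices $2$ and $3$, these cases cover all five choices of $\nu$. If $I$ is not exceptional, it therefore contains two of these supports, and we use the average of the two vectors $\theta$.
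\end{proof}

\section{The bilinear equation}

\subsection{Model sums}
Fix a box $\mathbf X$. Let $\cal S(F)$ be the sum of $F(\mathbf u)$ over the solutions of \eqref{tor} with $m_\nu\mid u_\nu$ for all $\nu$. We consider test functions
\[ F(\mathbf u)=\prod_\nu F_\nu(u_\nu),\qquad F_\nu(u)=w_\nu(u/X_\nu)|u|^{-\ii t_\nu}, \]
with even weights $w_\nu$ and frequencies $\jp{t_\nu}\ll U\le B^{O(1)}$.

Split the counting measure on $g\ZZ$ as $g^{-1}\dd u+\dd\varpi_g(u)$. Applying this to the $z_k$, we obtain $\cal S=\sum_{J\subseteq\{1,2,3\}}\cal S_J$, where $J$ lists the indices at which $\varpi$ is chosen. Then $\cal S_J(F)$ is the product of a sum over $\mathbf a,\mathbf d$ and a factor $\cal Z_J(F)$, with
\begin{equation}\label{ZJ}
\cal Z_J(F)\ll_C\prod_{k\in J}|\cal R(Z_k,t_{z_k})|\prod_{k\notin J}Z_k\jp{t_{z_k}}^{-C}.
\end{equation}

Let $\mathbf g\in\NN^9$, and let $I$ be a set of symbols that contains at most one of the pairs $\{a_k,d_k\}$. Put
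\[ \Theta_{\mathbf g,I}(F)=\int F(\mathbf u)\,\delta_0(\mathbf a\cdot\mathbf d)\prod_{\nu\in I}\dd\varpi_{g_\nu}(u_\nu)\prod_{\nu\notin I}\frac{\mathrm du_\nu}{g_\nu}. \]
A \emph{model sum} is a linear combination of the $\Theta_{\mathbf g,I}$, independent of $F$, of the following kind. It has $\lesssim1$ terms for each $q\le B^{O(1)}$. For each such term $C\,\Theta_{\mathbf g,I}$ there are divisors $h_1,h_2,h_3$ of $q$ with
\begin{equation}\label{model}
C\lesssim h_1h_2h_3/q^2,\qquad h_k\mid g_{a_k}g_{d_k},\qquad m_\nu\mid g_\nu,\qquad g_\nu\ll X_\nu.
\end{equation}

Suppose that a fixed $\rho\in\RR^9$ vanishes on $I$ and that $\rho_{a_k}+\rho_{d_k}$ is independent of $k$. Then $\Theta_{\mathbf g,I}$ is homogeneous under $u_\nu\mapsto\lambda^{\rho_\nu}u_\nu$. Repeated integration by parts along this flow shows that
\begin{equation}\label{homog}
\Theta_{\mathbf g,I}(F)\text{ is negligible if }\Big|\sum_\nu\rho_\nu t_\nu\Big|\ge B^\eps.
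\end{equation}

We shall construct decompositions
\begin{equation}\label{dec}
\cal S_J(F)=\cal M(F)+\cal E(F)\cal Z_J(F)
\end{equation}
in which $\cal M$ is a model sum. One configuration of frequencies needs special attention. Let $W\ge1$ and $B^\eps W\le S\le B$. A \emph{straight family} is a family of test functions $F^t$, $S\le|t|\le4S$, with fixed weights, in which the frequencies of $a_1,d_2,d_3,z_1$ are $2t,t,t,3t$ and all others are $0$, up to additive constants of size $O(W)$.

\subsection{Multiplicative characters}

\begin{lem}\label{char}
Let $\{b,l\}=\{a_3,d_3\}$ and $K=X_b/m_b$. For each $J$ there is a decomposition \eqref{dec} with
\begin{equation}\label{c1}
\cal E(F)\lesssim(N_1N_2)^{1/2}(KU^{1/2}+U).
\end{equation}
If $l=a_3$, then for every straight family one also has
\begin{equation}\label{c2}
\Big(\frac1S\int|\cal E(F^t)|^2\dd t\Big)^{1/2}\lesssim W(N_1N_2)^{1/2}D_3.
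\end{equation}
\end{lem}

\begin{proof}
Put $n_k=a_kd_k$ and $Q=m_l|b|$, so that $Q$ runs over multiples of $r_3$ of size $r_3K$. Eliminating $l$ leaves the factor $F_l((n_1+n_2)/b)$ and the condition
\[ 1_{Q\mid n_1+n_2}=\frac1Q\sum_{q\mid Q}\frac1{\varphi(q)}\sum_{\chi'\bmod q}G_{\chi'}(n_1)G_{\overline{\chi'}}(n_2), \]
where $G_{\chi'}(n)=\sum_{x\bmod q}\chi'(x)e(nx/q)$. If $\chi'$ is induced by the primitive character $\chi$ of conductor $f$, M\"obius inversion gives
\[ G_{\chi'}(n)=G_\chi(1)\sum_{h\mid(n;q/f)}h\,\overline\chi(n/h)\,\mu(q/fh)\chi(q/fh). \]
Write $h_k$ for the variable $h$ attached to $n_k$, and put $h_k'=h_k/(h_k;r_k)$. The condition $h_k\mid n_k$ means that $h_k'\mid n_k/r_k$. By \eqref{split} it is a signed sum of $\lesssim1$ conditions $g_{a_k}\mid a_k$, $g_{d_k}\mid d_k$, where $m_\nu\mid g_\nu$ and $r_kh_k'\mid g_{a_k}g_{d_k}$. We discard the terms that violate $g_\nu\ll X_\nu$, since they are empty.

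When $f=1$, split each of the sums over $a_1,d_1,a_2,d_2$ into an integral and a $\varpi$-part. Let $\cal M$ collect the terms with at least one integral. We have
\[ \frac1QF_l\Big(\frac{n_1+n_2}b\Big)=\int F_l(l)\,\delta_0(n_1+n_2+bl)\frac{\mathrm dl}{m_l}, \]
and $q\mid Q$ says that $g_b=m_bq/(q;r_3)$ divides $b$. After splitting the sum over $b$ as well, we see that $\cal M$ is a model sum with $h_3=q$. All other terms form $\cal E\cal Z_J$.

To estimate $\cal E$ we separate $n_1$ from $n_2$. Suppose that $M_1\le M_2$, the other case being symmetric, and fix the signs of the four variables. Put
\[ |n_2|=e^y,\quad|n_1|=e^{y+\vartheta},\quad\Lambda=M_2/M_3\gg1,\quad v_0=|t_l|M_1/M_2,\quad v=1+v_0. \]
Insert redundant smooth cut-offs to $|n_k|\asymp M_k$. Then $F_l((n_1+n_2)/b)$ equals $e^{-\ii t_ly}|1\pm e^\vartheta|^{-\ii t_l}$ times an amplitude. This amplitude is supported on a $\vartheta$-set of measure $O(1/\Lambda)$, and its derivatives $\partial_y^i\partial_\vartheta^j$ are $O(\Lambda^j)$. For $j\ge1$, the $j$-th derivative of $t_l\log|1\pm e^\vartheta|$ is $O(v_0\Lambda^j)$. The second derivative is $t_ln_1n_2/(n_1+n_2)^2$, which has exact order $v_0\Lambda^2$. By Fourier inversion and the second derivative test, our function is therefore
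\[ \iint\cal W(\tau_1,\tau_2)|n_1|^{-\ii\tau_1}|n_2|^{-\ii\tau_2}\dd\tau_1\dd\tau_2,\qquad\cal W\ll\Lambda^{-1}v^{-1/2}. \]
Integration by parts lets us restrict to $|\tau_1+\tau_2-t_l|\le B^\eps$ and $|\tau_1|\le V:=B^\eps\Lambda v$. All of this is uniform in $b$.

The four sums are now independent, and \eqref{R1} applies to each. The lengths of the two sums with index $k$ have product at most $N_k/h_k'$, and
\[ \frac f{\varphi(q)}\cdot\frac{h_1h_2}{(h_1'h_2')^{1/2}}\lesssim(Q/f;r_1r_2). \]
H\"older's inequality thus gives, up to a negligible error,
\begin{equation}\label{hold}
\cal E(F)\lesssim(N_1N_2)^{1/2}Kv^{1/2}\prod_{\nu\in\{a_1,d_1,a_2,d_2\}}\Big(\frac1V\int_{|\tau|\ll V}\mathfrak L(t_\nu'+\tau)\dd\tau\Big)^{1/4}.
\end{equation}
Here $t_\nu'$ is $t_\nu$ or $t_\nu+t_l$, and
\[ \mathfrak L(t)=\frac1K\sum_{\substack{Q\asymp r_3K\\ r_3\mid Q}}\frac1Q\sum_{f\mid Q}(Q/f;r_1r_2)\sum_{\substack{\chi\bmod f\\ \text{primitive}}}\cal L(\chi,t)^4. \]
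For fixed $h=Q/f$, the conductor $f$ is $O(r_3K/h)$ and divisible by $r_3/(h;r_3)$. Hence Lemma \ref{fourth} yields, for $1\le V'\le B^{O(1)}$,
\begin{equation}\label{LL}
\int_{t_0-V'}^{t_0+V'}\mathfrak L(t)\dd t\lesssim\sum_{h\ll r_3K}\frac{(h;r_1r_2)}h\Big(V'+\frac{|t_0|}K\Big)\lesssim V'+\frac{|t_0|}K.
\end{equation}
Since $v\ll U$ and $v\ll V$, this proves \eqref{c1}.

In the situation of \eqref{c2}, the quantities $v\ll W$ and $V$ do not depend on $t$. By \eqref{LL}, the means in \eqref{hold} that belong to $d_1$ and $a_2$ are $\lesssim W$. Those that belong to $a_1$ and $d_2$ have average over $t$
\[ \ll\frac{\min(S,V)}{SV}\int_{|\tau|\ll S+V}\mathfrak L(\tau)\dd\tau\lesssim1. \]
Now \eqref{c2} follows from Cauchy's inequality.
\end{proof}

\subsection{Poisson summation}

\begin{lem}\label{pois}
Let $J=\{1\}$. There is a decomposition \eqref{dec} such that every straight family satisfies
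\begin{gather}
\cal E(F^t)\lesssim\Xi+SD_1A_2A_3,\label{p1}\\
\frac1S\int w(t/S)Y^{\ii t}\cal E(F^t)\cal Z_J(F^t)\dd t\lesssim(\Xi+SD_1A_2A_3)Z_2Z_3\label{p2}
\end{gather}
for all $Y>0$ and all weights $w$ supported on $1\le|x|\le4$.
\end{lem}

\begin{proof}
Let $\mathbf b$ and $\mathbf l$ be the vectors $(d_1,a_2,a_3)$ and $(a_1,d_2,d_3)$, with each entry divided by its $m_\nu$. Put $(L_1,L_2,L_3)=(A_1,D_2,D_3)$. For fixed $\mathbf b$, equation \eqref{tor} reads $\mathbf c\cdot\mathbf l=0$ with $c_k=r_kb_k$. Let $g=(c_1;c_2;c_3)$. By Poisson summation, the counting measure on this lattice is
\[ g\sum_{\mathbf k\in\ZZ^3/\ZZ(\mathbf c/g)}e(\mathbf k\cdot\mathbf l)\,\delta_0(\mathbf c\cdot\mathbf l)\dd\mathbf l. \]
The class of $\mathbf k$ is determined by the integral vector $\mathbf l^*=\mathbf k\times\mathbf c/g$, which satisfies $\mathbf c\cdot\mathbf l^*=0$.

The term $\mathbf l^*=\mathbf 0$ carries the factor $g=\sum_{q\mid g}\varphi(q)$. The terms with $l_k^*=0$ are the characters that depend only on $l_k$. Together they amount to summing over $l_k$ and integrating over $l_i,l_j$, with the factor
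\[ (c_i;c_j)\,1_{(c_i;c_j)\mid c_kl_k}=\sum_{q\mid(c_i;c_j)}\ \sum_{h\mid(q;c_kl_k)}h\,\mu(q/h). \]
If two entries of $\mathbf l^*$ vanish, so does the third. Using \eqref{split} as before, we conclude that the terms with $l_1^*l_2^*l_3^*=0$ form a model sum. The others define $\cal E$.

Write $l_k=L_k\lambda_k$, and use $\delta_0$ to eliminate a $\lambda_k$ with $M_k=M$. Each term becomes $O(gL_1L_2L_3/M)$ times an integral over a bounded planar region. Its phase is $-t\log|\lambda_1^2\lambda_2\lambda_3|$, plus a linear function, plus a function with derivatives $O(W)$. The Hessian of $\log|\lambda_1^2\lambda_2\lambda_3|$ is uniformly negative definite, so the integral is $O(1/S)$ by \eqref{stat}. On the plane, the linear function has norm $\asymp\max_kg|l_k^*|L_iL_j/M$. We may therefore assume that
\[ |l_k^*|\ll\varkappa L_k/g,\qquad\text{where }\varkappa=SM/(L_1L_2L_3). \]
Thus $\cal E(F^t)\ll\varkappa^{-1}\sum_{\mathbf b,\mathbf l^*}g$, up to a negligible error.

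Put $r_0=(r_1;r_2;r_3)$, $r_k'=r_k/r_0$, $g'=g/r_0$ and $g_k'=g'/(g';r_k')$. Then $g_k'\mid b_k$. The non-zero integers $b_kl_k^*/g_k'$ are $O(Y_k)$ with $Y_k=\varkappa N_k/(gg_k')$. They satisfy a linear equation whose coefficients $e_k=r_k'/(g';r_k')$ form a primitive vector, and $\max e_kY_k=\varkappa M/g^2$. By \eqref{lat} and the divisor bound,
\[ \frac1\varkappa\sum_{\mathbf b,\mathbf l^*}g\lesssim\sum_{g'\le B^{O(1)}}\Big(\min_k\frac{N_k}{g_k'}+\frac{\varkappa N_1N_2N_3}{Mg_1'g_2'g_3'}\Big)\lesssim\min_kN_k+SD_1A_2A_3. \]
Since $\min N_k\ll\Xi$, this proves \eqref{p1}.

For \eqref{p2}, apply Poisson summation to $z_1=X_{z_1}\lambda_4$ too. The measure $\varpi$ has no zero frequency. So only $O(S/Z_1)$ frequencies matter, each with a factor $Z_1$. We now integrate over the plane, $\lambda_4$ and $\tau=t/S$ together. The main part of the phase is $-S\tau\Psi$, with $\Psi=\log|\lambda_1^2\lambda_2\lambda_3\lambda_4^3|$. The Hessian determinant of $\tau\Psi$ is
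\[ -\tau^2\det(\Psi'')\,(\Psi')^{\mathsf T}(\Psi'')^{-1}\Psi'. \]
This is bounded away from $0$, because $\Psi''$ is definite and $|\partial\Psi/\partial\lambda_4|\asymp1$. Since $W\le B^{-\eps}S$, the rest of the phase does not affect this. By \eqref{stat} the integral is $O(S^{-2})$. The factor $1/S$ in the previous argument is thus replaced by $(S/Z_1)Z_1S^{-2}=1/S$, and \eqref{p2} follows.
\end{proof}

\section{The analytic part of the argument}

\subsection{Preliminary transformations}
Put $T=B^\delta m^{-2/3}$, and suppose for now that $T\ge1$. Fix a smooth function $\psi\ge0$ with support in $[0,1]$ and integral $1$. Let $\phi(y)=\int\psi(v)1_{y\le e^{v/T}}\dd v$. Its Mellin transform is $\tilde\phi(s)=s^{-1}\int\psi(v)e^{sv/T}\dd v$. Define
\[ n_T(\log Y)=Y^{-1}\sum_{\mathbf u}\phi(H(\mathbf u)/Y), \]
where $\mathbf u\in\ZZ_0^9$ runs over the solutions of \eqref{tor} with $m_\nu\mid u_\nu$. Our goal is the estimate
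\begin{equation}\label{goal}
\|\Delta_\gamma^Rn_T\|_*\lesssim B^{-\delta}/m\qquad(0\le\gamma\le1),
\end{equation}
where $R$ is the number of inessential sets.

Fix an even weight $w$ with $\int_0^\infty w(y)\dd y/y=1$, and put
\[ \Phi_{\mathbf X,Y}(\mathbf u)=Y^{-1}\phi(H(\mathbf u)/Y)\prod_\nu w(u_\nu/X_\nu). \]
For inessential $I$, let $\mathsf T_I$ act on functions of $(\mathbf X,Y)$ by the substitution $X_\nu\mapsto e^{\gamma\rho^I_\nu}X_\nu$, $Y\mapsto e^\gamma Y$. These operators commute. With $\nabla=\prod_I(\mathsf T_I-1)$, invariance of Haar measure gives
\begin{equation}\label{haar}
\Delta_\gamma^Rn_T(\log Y)=\int_{(0,\infty)^9}\nabla\cal S(\Phi_{\mathbf X,Y})\prod_\nu\frac{\mathrm dX_\nu}{X_\nu}.
\end{equation}
Only boxes contribute, and they form a set of measure $\lesssim1$. We fix one of them. All choices of decompositions \eqref{dec} will be made in terms of this box, so they are the same for the $2^R$ translates in $\nabla$.

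If $I$ is inessential, a change of variables shows that $\Theta_{\mathbf g,I}(\Phi_{\mathbf X,Y})$ is fixed by $\mathsf T_I$. Similarly, the set $I$ of all six symbols $a_k,d_k$ is inessential, and its operator fixes $\cal S_\emptyset(\Phi_{\mathbf X,Y})$. Hence
\begin{equation}\label{kill}
\nabla\cal S_\emptyset(\Phi_{\mathbf X,Y})=0,\qquad\nabla\Theta_{\mathbf g,I}(\Phi_{\mathbf X,Y})=0\quad(I\text{ inessential}).
\end{equation}
All other terms are estimated for each translate separately. Translation changes $Y$ by a bounded factor and the weights $w_\nu$ into other weights, so we suppress it in the notation.

For positive $x_k$ and $\Re s_k>0$ one has the absolutely convergent Mellin formula
\[ \max(x_1,x_2,x_3)^{-s}=\frac s{(2\pi\ii)^2}\iint_{s_1+s_2+s_3=s}\frac{x_1^{-s_1}x_2^{-s_2}x_3^{-s_3}}{s_1s_2s_3}\dd s_1\dd s_2. \]
Let $\sigma=1/\log B$ and $s=\sigma+\ii t$. Applying the formula to both maxima in $H$, we get
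\[ \Phi_{\mathbf X,Y}=Y^{\sigma-1}\int Y^{\ii t}\kappa(\omega)F_\omega\dd\omega,\qquad\kappa(\omega)=\frac{2s^2\tilde\phi(s)}{(2\pi)^5\prod_k(\frac23\sigma+\ii\xi_k)(\frac13\sigma+\ii\eta_k)}. \]
Here $\omega=(t,\xi,\eta)$ runs over the five-dimensional space where $\sum\xi_k=2t$ and $\sum\eta_k=t$. The test function $F_\omega$ has weights independent of $\omega$, and frequencies
\[ t_{a_k}=\xi_k,\qquad t_{d_k}=t-\eta_k,\qquad t_{z_k}=\xi_k+\eta_k. \]
Call a function $G(\omega)$ \emph{acceptable} if
\[ \Big\|\int Y^{\ii t}\kappa(\omega)G(\omega)\dd\omega\Big\|_*\lesssim B^{1-\delta}/m. \]

We divide the $\omega$-space into \emph{cells}. First fix which of the $|\xi_k|$ and which of the $|\eta_k|$ is largest; this pair of indices is the \emph{type} of the cell. Use $t$ and the other four $\xi_k,\eta_k$ as coordinates. Then restrict $\jp t$ and the corresponding quantities for the other coordinates to dyadic ranges $S,V_1,\dots,V_4$. Put $U=\max(S,V_1,\dots,V_4)$. The product of the largest $\jp{\xi_k}$ and the largest $\jp{\eta_k}$ is $\gg SU$, so
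\[ \kappa(\omega)\lesssim(UV_1V_2V_3V_4)^{-1}(1+S/T)^{-C}. \]
We may therefore assume that $S\le B^\eps T$ and $U\le B^{O(1)}$, which leaves $\lesssim1$ cells.

Let $\|G\|_r$ be the $L^r$-norm on a cell for the measure $\mathrm d\omega/(SV_1V_2V_3V_4)$. By the triangle inequality and Plancherel's theorem, respectively, the cell contributes
\begin{equation}\label{cell}
\lesssim\frac SU\|G\|_1\ \text{ to the $L^\infty$-norm},\qquad\lesssim\frac{S^{1/2}}U\|G\|_2\ \text{ to the $L^2$-norm}.
\end{equation}
If $t'$ is a fixed integral linear form in the coordinates and $\tau\lesssim1$, then
\begin{equation}\label{mean}
\|\cal L(t'+\tau)\|_4\lesssim1.
\end{equation}
To see this, integrate first over the coordinate with the longest range among those occurring in $t'$, and use Lemma \ref{fourth} with $Q=r=1$.

\subsection{The model sums}

\begin{lem}\label{ess}
Let $\cal M$ be a model sum in which all sets $I$ are essential. Then the product of $\cal M(F_\omega)$ with any bounded function of $\omega$ is acceptable.
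\end{lem}

\begin{proof}
We may suppose that only one set $I$ occurs. At least two pairs contain a symbol outside $I$. Say that $\{a_k,d_k\}=\{b_k,l_k\}$ with $l_k\notin I$ for $k=2,3$. In $\Theta_{\mathbf g,I}(F_\omega)$ substitute
\[ b_2l_2=\vartheta a_1d_1,\qquad b_3l_3=-(1+\vartheta)a_1d_1. \]
Then $\vartheta$ is confined to the set $\cal I$ where $|\vartheta|\asymp M_2/M_1$ and $|1+\vartheta|\asymp M_3/M_1$. Remove the weights of $l_2,l_3$ by Mellin inversion. This shifts $t_{l_2},t_{l_3}$ by amounts that we may take to be at most $B^{\eps/2}$. We fix these shifts and absorb them into $t_{l_2},t_{l_3}$.

The remaining seven variables now separate. Their new frequencies $t_\nu'$ are $t_{b_k}-t_{l_k}$ for $b_k$, $t_\nu+t_{l_2}+t_{l_3}$ for $\nu=a_1,d_1$, and $t_{z_k}$ for $z_k$. We are left with
\begin{equation}\label{theta}
\ll\cal A\cdot\frac1M\prod_{\nu\notin I}\frac{X_\nu}{g_\nu}\prod_{\nu\in I}\Big|\cal R\Big(\frac{X_\nu}{g_\nu},t_\nu'\Big)\Big|,
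\end{equation}
where
\[ \cal A=\frac{M_1}{\min(M_2,M_3)}\Big|\int_{\cal I}|\vartheta|^{-\ii t_{l_2}}|1+\vartheta|^{-\ii t_{l_3}}\dd\vartheta\Big|\ll1. \]
If $t_{l_2},t_{l_3}$ have the same sign and size $\asymp S$, the second derivative test improves this to $\cal A\ll S^{-1/2}$.

Take $\theta$ from Lemma \ref{flow}, and apply \eqref{R2} with exponents $\theta_\nu,\lambda_\nu$. By \eqref{f2}, the expression \eqref{theta} is
\[ \lesssim\cal A\,B^{1-\delta'}\,U^{\frac12\sum(\theta_\nu-\lambda_\nu/2)}\prod_\nu g_\nu^{\theta_\nu-1}\prod_{\nu\in I}\cal L(t_\nu')^{\lambda_\nu}. \]
By \eqref{f1}, the sum of $1-\theta_\nu$ over any of the sets \eqref{sets} is at least $1$. We use this at the primes $p\mid m$ with $p\nmid q$, and the condition $h_k\mid g_{a_k}g_{d_k}$ at the primes dividing $q$. In the notation of \eqref{model}, this gives
\[ C\prod_\nu g_\nu^{\theta_\nu-1}\lesssim\frac{(m;q)}{mq^2}\prod_kh_k^{\max(\theta_{a_k},\theta_{d_k})}\le\frac{(m;q)}{mq}. \]
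The sum over all terms of $\cal M$ is thus $\lesssim1/m$.

First let $\delta'=1/5$. Choose $\lambda_\nu=\min(2\theta_\nu,2-2\theta_\nu)$, so that $\theta_\nu-\lambda_\nu/2=(2\theta_\nu-1)^+$. If $\sum\lambda_\nu>2$, decrease the $\lambda_\nu$ until their sum is $2$. In either case $\sum\lambda_\nu\le2$ and $\sum(\theta_\nu-\lambda_\nu/2)\le1$. By \eqref{mean} and H\"older's inequality,
\begin{equation}\label{L2}
\|\cal M(F_\omega)\|_2\lesssim U^{1/2}B^{4/5}m^{-1}\sup\cal A.
\end{equation}
In view of \eqref{cell}, this settles the case of the $L^2$-norm.

For the $L^\infty$-norm, suppose first that $I$ is not exceptional. Take $\delta'=1/6$ and $\lambda_\nu=2\theta_\nu$. Then $\sum\lambda_\nu\le4$, so $\|\cal M(F_\omega)\|_1\lesssim B^{5/6}/m$, which suffices.

Finally, relabel so that $I=\{d_1,z_1,a_2,a_3,\nu\}$. By \eqref{cell}, \eqref{L2} and Cauchy's inequality, it is enough to prove the following alternative on each cell: either $\cal A\ll S^{-1/2}$, or $\cal M(F_\omega)$ is negligible outside a set of normalized measure $\lesssim1/S$.

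If $\nu\in\{z_2,z_3\}$, then $a_1,d_2,d_3\notin I$. By \eqref{homog} we may restrict to
\[ t_{a_1}+t_{d_2}+t_{d_3}=t+\xi_1+\eta_1\lesssim1. \]
In the coordinates of any cell, this form has $t$-coefficient at least $1$. So the second option holds.

If $\nu\in\{a_1,d_2,d_3\}$, then $z_2,z_3\notin I$, and we may restrict to $t_{z_2},t_{z_3}\lesssim1$. Unless the cell has type $(1,1)$, one of these two forms involves $t$, and the second option holds again. For type $(1,1)$ the restriction has measure $\lesssim1/\max V_j$, so we may assume that $\max V_j\le B^{-\eps}S$. Then $t_{a_1},t_{d_2},t_{d_3}$ have the same sign and size $\asymp S$. The two of these symbols outside $I$ are the variables called $l_2,l_3$ above. Hence $\cal A\ll S^{-1/2}$.
\end{proof}

\subsection{The error terms}
Apply Lemma \ref{char}, permuting the indices and choosing $b$ so that the minimum in the definition of $\Xi$ is attained. We call the result the \emph{basic} decomposition. It satisfies
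\begin{equation}\label{basic}
\cal E(F_\omega)\lesssim\Xi U^{1/2}+(N_iN_j)^{1/2}U\ll\Xi U
\end{equation}
for a certain pair $i\ne j$.

\begin{lem}\label{err}
For the basic decomposition and $J\neq\emptyset$, the function $\cal E(F_\omega)\cal Z_J(F_\omega)$ is acceptable.
\end{lem}

\begin{proof}
Suppose first that $|J|\ge2$. In \eqref{ZJ}, use the first bound of \eqref{R1} for two of the factors and estimate the third trivially. By \eqref{basic}, \eqref{m2} and \eqref{mean},
\[ \|\cal E\cal Z_J\|_1\ll\|\cal E\cal Z_J\|_2\lesssim U^{1/2}B^{3/4}/m+U(B/m)^{2/3}. \]
By \eqref{cell}, the contributions to the $L^\infty$-norm and the $L^2$-norm are, respectively,
\[ \lesssim\frac{T^{1/2}B^{3/4}}m+T\Big(\frac Bm\Big)^{2/3}\ll\frac{B^{5/6}}m,\qquad\lesssim\frac{B^{3/4}}m+T^{1/2}\Big(\frac Bm\Big)^{2/3}\ll\frac{B^{4/5}}m. \]

By symmetry it remains to treat $J=\{1\}$. In view of \eqref{m1}, it suffices to obtain the bounds
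\begin{equation}\label{target}
T^{1/2}\Pi\ \text{ for the $L^\infty$-norm},\qquad T^{1/4}\Pi\ \text{ for the $L^2$-norm}.
\end{equation}
By \eqref{ZJ} we may assume that $t_{z_2},t_{z_3}\lesssim1$, and hence that $t_{z_1}-3t\lesssim1$. Put
\[ W=\jp{\xi_2}+\jp{\xi_3}+\jp{\eta_2}+\jp{\eta_3}. \]
Use a smooth dyadic partition of unity in $t$ to separate off pieces supported on $S\le|t|\le4S$ with $S\ge B^\eps W$.

\smallskip
\emph{The complementary range.} Here $|t|\ll B^\eps W$, so $U\lesssim W$. By \eqref{basic} and \eqref{R1},
\[ \cal E\cal Z_J\lesssim W\jp t^{1/2}\Xi Z_2Z_3\ll W\jp t^{1/2}\Pi. \]
Since $\jp t\lesssim\jp{\xi_1}+\jp{\eta_1}$, we have
\[ \kappa(\omega)\lesssim(\jp{\xi_1}^{-1}+\jp{\eta_1}^{-1})\jp{\xi_2}^{-2}\jp{\xi_3}^{-2}. \]
Fix $t$ and use $\xi_2,\xi_3,t_{z_2},t_{z_3}$ as coordinates. If $|\xi_2|\ge|\xi_3|$, say, then $W\jp{\xi_2}^{-2}\lesssim\jp t^{-1}$, and the first factor above has integral $\lesssim1$ over $\xi_2$. So the integral of $W|\kappa|$ over the four coordinates is $\lesssim\jp t^{-1}$. What remains is the Fourier transform of a function of $t$ that is $\lesssim\jp t^{-1/2}\Pi$ and supported on $|t|\lesssim T$. This satisfies \eqref{target}.

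\smallskip
\emph{The pieces with $S\ge B^\eps W$.} On these pieces every model sum is acceptable. For the essential terms this is Lemma \ref{ess}. The inessential terms are negligible by \eqref{homog}, because $\sum\rho^I_\nu t_\nu=t$. We may therefore replace $\cal E$ by the error term of any other decomposition \eqref{dec}, and the choice may depend on $S$.

Fix $\xi_2,\xi_3,\eta_2,\eta_3$. Then $F_\omega$ is a straight family. On the piece in question, $\kappa$ equals $\kappa_0S^{-1}$ times a weight in $t/S$, where $\kappa_0\lesssim\jp{\xi_2}^{-2}\jp{\xi_3}^{-2}$ does not depend on $t$. The integral of $W|\kappa_0|$ over the four fixed variables is $\lesssim1$. By Minkowski's inequality, it thus suffices to establish \eqref{target}, with an extra factor $W$, for
\[ \cal J(Y)=\frac1S\int w(t/S)Y^{\ii t}\cal E(F^t)\cal Z_J(F^t)\dd t. \]
By \eqref{R1} and Lemma \ref{fourth}, the factor $\cal Z_J(F^t)$ is $\lesssim S^{1/2}Z_2Z_3$ pointwise, and $\lesssim Z_1^{1/2}Z_2Z_3$ in quadratic mean over $t$.

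Put
\[ \Gamma=\min\big((N_1N_2)^{1/2}D_3,\,(N_1N_3)^{1/2}D_2\big)Z_2Z_3,\qquad\Gamma'=D_1A_2A_3Z_2Z_3. \]
Bounding the minimum by the geometric mean, we find that
\begin{equation}\label{gm}
(Z_1^{1/2}\Gamma\Gamma')^{1/2}\le\Pi.
\end{equation}
If we use Lemma \ref{char} with the better of the choices $l=a_3$ and $l=a_2$, then \eqref{c2}, Cauchy's inequality and Plancherel's theorem give
\[ \|\cal J\|_{L^\infty}\lesssim WZ_1^{1/2}\Gamma,\qquad\|\cal J\|_{L^2}\lesssim W\Gamma. \]
If we use Lemma \ref{pois} instead, then \eqref{p2} and \eqref{p1} give
\[ \|\cal J\|_{L^\infty}\lesssim\Pi+S\Gamma',\qquad\|\cal J\|_{L^2}\lesssim\Pi+S^{1/2}Z_1^{1/2}\Gamma'. \]
By \eqref{gm}, the better of the two options yields $\lesssim WS^{1/2}\Pi$ for the $L^\infty$-norm and $\lesssim WS^{1/4}\Pi$ for the $L^2$-norm. Since $S\lesssim T$, this proves \eqref{target}.
\end{proof}

Insert the basic decomposition into \eqref{haar}. The estimate \eqref{goal} now follows from \eqref{kill} and Lemmas \ref{ess} and \ref{err}.

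\subsection{The endgame}\label{end}
Let $n_{\mathbf m}(x)=e^{-x}N_{\mathbf m}(e^x)$. We claim that
\begin{equation}\label{last}
\|\Delta_\gamma^Rn_{\mathbf m}\|_*\lesssim B^{-\delta}/m.
\end{equation}
The right-hand side equals $m^{-5/3}/T$, so for $T<1$ the claim follows from Lemma \ref{mono}.

Let $T\ge1$. We have
\[ \int\psi(\gamma)\Delta_\gamma^Rn_T(x)\dd\gamma=(-1)^Rn_T(x)+\int n_T(x+y)\psi_1(y)\dd y \]
for a fixed smooth function $\psi_1$ of compact support. By Lemma \ref{mono}, the last integral has derivative $\lesssim m^{-5/3}$ in $x$. By \eqref{goal}, the left-hand side has norm $\lesssim m^{-5/3}/T$. Since $N_{\mathbf m}$ is non-decreasing,
\[ 0\le n_T(x)-n_{\mathbf m}(x)\le n_T(x)-e^{-1/T}n_T(x-1/T). \]
These facts show that $\|n_T-n_{\mathbf m}\|_*\lesssim m^{-5/3}/T$. Together with \eqref{goal}, this proves \eqref{last}. Summing \eqref{last} in \eqref{moeb}, we obtain Proposition \ref{main}.

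Now apply Lemma \ref{diff} in both cases. The polynomial is the same for both norms and all $\eps$, because a non-zero polynomial cannot decay. Its degree and leading coefficient are given by \eqref{bbs}. Since $N$ is right-continuous, the $L^\infty$-bound holds at every point, and this is Theorem \ref{thm1}. The $L^2$-bound is the estimate in Theorem \ref{thm2}. By Cauchy's inequality it implies that $\int_1^\infty E(Y)Y^{-s-1}\dd Y$ converges absolutely for $\Re s>4/5$, which gives the continuation of the height zeta function.

\end{document}
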